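# Random Dictatorship and Finite Orders of Belief

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gibbard's random dictatorship theorem describes efficient voting when agents must have dominant strategies. We determine what becomes of it when strategies may depend on any finite number of orders of beliefs. With three or more alternatives, a finite mechanism without redundant strategies has an ex post efficient equilibrium of finite order if and only if it is a *random kingmaker mechanism*: an agent is drawn with fixed probabilities and picks, from a fixed menu, a lottery over dictators. In particular, no such mechanism ever selects a compromise. Efficient or not, no mechanism of finite order improves on random dictatorship in the interim Pareto sense. If beliefs are independent, efficient compromise becomes possible, and a mechanism for $n$ agents needs either at most $n-1$ orders of beliefs or infinitely many.

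## 1. Introduction

A designer who wants a voting mechanism to be ex post efficient, and to give every agent a dominant strategy, has essentially one option. She must draw an agent at random and let that agent decide (Gibbard [8, 9], Hylland [11]). Random dictatorship never compromises. If two agents have opposite favorites and both like a third alternative almost as much, that alternative is not chosen.

The designer can do more if she lets behavior depend on beliefs. Börgers and Smith [6] show that random dictatorship can then be improved upon for all types of all agents. The danger is that an agent must now consider what the others believe, what they believe that she believes, and so on without end. Börgers and Li [5] propose a middle course. They call a mechanism "strategically simple" if first-order beliefs about preferences suffice for optimal play. In bilateral trade, such mechanisms improve on dominant strategy mechanisms. For voting, Börgers and Li complete their classification for deterministic mechanisms with two agents and three alternatives. They leave open larger problems, higher orders of beliefs, and welfare comparisons that do not rest on a prior.

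This paper asks whether the middle course leads out of random dictatorship. We allow lotteries, any number of agents and alternatives, and any finite number of orders of beliefs.

An example shows what can be gained. One of three agents is drawn at random and must appoint one of the other two as dictator. Naming one's favorite alternative is always optimal, and whom to appoint depends only on one's belief about the others' favorites. The mechanism is therefore strategically simple and efficient, although it has no dominant strategies. More generally, the agent who is drawn might choose from a menu of lotteries over dictators. We call these "random kingmaker mechanisms."

Our main result, Theorem 1, says that there is nothing else. Every efficient mechanism of finite order is a random kingmaker mechanism. Beliefs can affect who dictates, but somebody dictates. With two agents only random dictatorship remains. The result needs efficiency only on type spaces with a common prior.

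Theorem 2 drops efficiency. If a mechanism of finite order gives every type at least her payoff from a random dictatorship, then it is that random dictatorship. Thus the kind of improvement found by Börgers and Smith is unavailable at every finite order.

Both theorems let agents regard their opponents' types as correlated. If all beliefs are independent, second-order beliefs are enough for efficient compromise. Theorem 3 determines how many orders can matter in that case: at most $n-1$, or else infinitely many.

Section 2 gives the definitions and Section 3 an example. Sections 4, 5 and 6 present the three theorems. Section 7 reviews related work, and Section 8 discusses open questions. Proofs are in the appendices.

## 2. Definitions

The set of agents is $I=\{1,\dots,n\}$, where $n\ge2$. The set $A$ of alternatives is finite and has at least three elements. Lotteries are vectors in $\mathbb R^A$, and $\delta_x$ puts probability one on $x$. A mechanism consists of finite strategy sets $S_i$ and an outcome function $g:\prod_iS_i\to\Delta(A)$. We write $g_x(s)$ for the probability of $x$.

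A utility function is any $u\in\mathbb R^A$ with distinct entries. Its *top*, *second* and *bottom* are its best, second-best and worst alternatives. A *strategic belief* of agent $i$ is a distribution on $S_{-i}$. A strategy is *undominated* if no pure or mixed strategy weakly dominates it. We assume throughout that no strategy is redundant:

> **(N)** Every strategy is the unique best response to some strategic belief for some utility function.

For deterministic mechanisms, (N) follows from the standing assumptions of [5]: there are no duplicate strategies, and no strategy is dominated for all utility functions. See Claim A.3 in the arXiv version of that paper.

A *type space* consists of finite sets $T_i$, with a utility function and a belief on $T_{-i}$ for each type in $T_i$. It has a *common prior* if these beliefs are the conditionals of one distribution that gives each type positive probability.

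Two types of an agent, possibly from different type spaces, are *$0$-equivalent* if they have the same utility function. They are *$(k+1)$-equivalent* if they are $0$-equivalent and assign the same probability to every profile of $k$-equivalence classes of the opponents. Thus $k$-equivalent types share their utility function and their first $k$ orders of beliefs.

**Definition 1.** An *equilibrium of order $k$* assigns a pure strategy to every type of every type space so that:

- **(E1)** $k$-equivalent types play the same strategy;
- **(E2)** each type's strategy is undominated and is a best response to the strategies of the other agents' types;
- **(E3)** every strategy is played by some type.

**Definition 2.** An equilibrium is *efficient* if, on every type space with a common prior, Pareto dominated alternatives are chosen with probability zero.

In the terminology of [5], a mechanism is *strategically simple* if the following holds for every agent, utility function and first-order belief. The agent has one undominated strategy that is optimal against every strategic belief that can arise when the others' utility functions are distributed according to that first-order belief and the others play undominated strategies.

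**Remark 1.** Every strategically simple mechanism has an equilibrium of order 1 (Appendix B). Definition 1 asks for less. It allows any finite order, and it requires only one equilibrium with this property.

## 3. An Example

Efficient compromise is possible if the order of beliefs is unrestricted. Let there be two agents and alternatives $a,b,c$. Each agent names a favorite and, if she wishes, a different fallback. If exactly one alternative is named by both agents, it is chosen. Otherwise a fair coin decides between the two favorites.

Write $x$ for the strategy that names only the favorite $x$, and $xy$ for the one that adds the fallback $y$. Consider an agent who ranks $a$ above $b$ above $c$. Comparing outcomes against the nine opposing strategies shows that $a$ weakly dominates $ac$, $c$ and $ca$, and that $ab$ weakly dominates $b$, $ba$, $bc$ and $cb$. So she is sincere, and decides only whether to offer her fallback. All outcomes from undominated strategies are therefore efficient. Against an agent with the opposite ranking they are:

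| | $c$ | $cb$ |
|---|---|---|
| $a$ | $\frac12\delta_a+\frac12\delta_c$ | $\frac12\delta_a+\frac12\delta_c$ |
| $ab$ | $\frac12\delta_a+\frac12\delta_c$ | $\delta_b$ |

If both agents are known to prefer $b$ to the coin toss, then $(ab,cb)$ is an equilibrium, and they compromise.

Offering the fallback is costly when the opponent's top is $b$. It pays only when the opponent offers her fallback too, and she faces the same problem. Each decision thus depends on a forecast of the other. The next section shows that no redesign of the mechanism can remove this regress while keeping both efficiency and compromise.

## 4. Characterization

**Definition 3.** A *random kingmaker mechanism* is given by $\alpha\in\Delta(I)$ and finite nonempty menus $M_i\subset\Delta(I)$. Each agent $i$ names an alternative $a_i$ and picks $m^i\in M_i$. The outcome is
$$\sum_{i\in I}\alpha_i\sum_{j\in I}m^i_j\,\delta_{a_j}.$$
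Strategies that always yield the same outcome are identified. If every menu is a singleton, the mechanism is a *random dictatorship*.

**Theorem 1.** *The following statements about a mechanism are equivalent.*

1. *It has an efficient equilibrium of some finite order.*
2. *It is strategically simple, and undominated strategies never lead to a Pareto dominated alternative.*
3. *It is a random kingmaker mechanism.*

**Corollary 1.** *Suppose a mechanism has an efficient equilibrium of finite order.*

1. *The chosen alternative is always some agent's top.*
2. *If $n=2$, the mechanism is a random dictatorship.*
3. *If the mechanism is deterministic, one fixed agent appoints the dictator from a fixed set of agents.*

*Proof.* Undominated strategies name the true top (Appendix B), which gives part 1. With two agents, the menu item with the largest own weight is always optimal, so (N) gives part 2. In a deterministic mechanism, $\sum_i\alpha_im^i$ is always a point mass. If two of the $\alpha_i$ are positive, this point mass is constant. Otherwise a single agent chooses it. ∎

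Neither hypothesis in statement 1 of Theorem 1 can be dropped. The mechanism of Section 3 is efficient and selects compromises. Mechanism A in [5] is strategically simple and selects compromises, and it respects unanimity, but it sometimes selects a dominated alternative.

The proof has three parts. First, finite order forces the effects of different agents' belief-dependent choices to add up without interacting. Second, efficiency attaches to each agent a polyhedron. It records how much probability she can concede to each coalition that disagrees with her, and it turns out not to depend on which alternatives are in dispute. Third, every strategy is weakly worse than a mixture of strategies that implement vertices of this polyhedron and otherwise just name a top. The vertices become the agent's menu.

## 5. Improving on Random Dictatorship

A designer might accept occasional inefficiency if every agent were better off in expectation, whatever her beliefs. For $w\in\Delta(I)$, let $RD(w)$ be the random dictatorship in which agent $i$ decides with probability $w_i$.

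**Theorem 2.** *Suppose a mechanism has an equilibrium of finite order in which every type of every type space with a common prior obtains at least her interim expected utility from $RD(w)$. Then the mechanism is $RD(w)$.*

The theorem gives random dictatorship a justification that needs no prior on the part of the designer. It also separates voting from bilateral trade, where a posted price can be improved upon by a strategically simple mechanism [5].

## 6. Independent Beliefs

Call a type space *independent* if every type's belief is a product measure over her opponents. In this section and in Appendix D, equilibria are defined on independent type spaces only. We require (N) with a product strategic belief, and we drop the word "undominated" from (E2).

Theorem 1 then fails. Let there be three agents and three alternatives. Agent 1 shortlists one or two alternatives. Agent 2 picks one of them or passes. If she passes, agent 3 dictates.

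Agent 3 names her top. Agent 2 compares the best shortlisted alternative with the expected utility of passing. For agent 1 it never hurts to add her top to the list or to remove her bottom, so she lists her top or her two best alternatives. After unused strategies are deleted, this is an equilibrium of order 2. It is efficient, because agent 2 optimizes over an upper contour set of agent 1.

It also produces compromises. Suppose agents 1 and 2 have opposite rankings, both prefer $b$ to a coin toss between $a$ and $c$, and agent 3's top is equally likely to be $a$ or $c$. Then $b$ is chosen.

Higher orders therefore matter under independence. There is a sharp limit to how many can matter.

**Theorem 3.** *With independent beliefs, a mechanism for $n$ agents that has an equilibrium of some finite order has an equilibrium of order $n-1$. For every $n$, some mechanism has an equilibrium of order $n-1$ and none of order $n-2$.*

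The reason is that a chain of decisions, each depending on a forecast of the next, cannot visit the same agent twice without containing a loop.

## 7. Related Literature

The closest paper is Börgers and Li [5]; Li [12] surveys the wider work on simplicity. Börgers and Li characterize deterministic strategically simple mechanisms by local dictatorship. Our Lemma 1 is the counterpart, for lotteries and finite orders, of the indifference conditions in their proof. It is a local condition. The work in Theorems 1 and 2 lies in passing from it to a description of the whole mechanism.

The random dictatorship theorem is due to Gibbard [8], who credits the efficient case to Sonnenschein. For cardinal utilities see Gibbard [9], Hylland [11], Dutta, Peters and Sen [7], and Barberà, Bogomolnaia and van der Stel [1]. These papers require dominant strategies. Hylland allows infinite strategy sets and needs only unanimity, which Mechanism A in [5] shows to be insufficient here. Our study of what happens when an agent crosses a hyperplane of indifference follows the method of Gibbard. The kingmaker goes back to Hurwicz and Schmeidler [10].

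Börgers [4] raised the question of efficient compromise in undominated strategies. Mukherjee, Muto, Ramaekers and Sen [14] show that the whole Pareto correspondence can be implemented in undominated strategies by a bounded mechanism. Theorem 1 shows what is lost when play must also be of finite order. Theorem 2 responds to Börgers and Smith [6], who, following Bergemann and Morris [2], compare mechanisms on all type spaces.

The construction of types in Lemma 1 is an infection argument in the tradition of Rubinstein [15] and Weinstein and Yildiz [16]. Lemma 2 uses an elementary case of Lipman's [13] observation that common priors place few restrictions on finitely many orders of beliefs.

## 8. Discussion

Our results concern finite mechanisms without redundant strategies, and pure equilibria. We have not proved them for infinite strategy sets, where the polyhedral arguments do not apply directly.

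Two classification problems remain open. One is to describe all strategically simple random mechanisms, including inefficient ones. The other is to describe the efficient mechanisms of finite order under independence. The example in Section 6 relies on there being three alternatives, and we do not know what is possible with more.

It would also be useful to have a quantitative version of Theorem 1, bounding the probability of compromise when efficiency or optimality holds only approximately.

## Appendix A. Preliminaries

Write $H_{xy}=\{u:u(x)=u(y)\}$. Let $\mathcal H$ consist of these hyperplanes and of the hyperplanes orthogonal to the nonzero vectors of the form
$$g(s^1)-g(s^2)-g(s^3)+g(s^4).$$
Taking $s^3=s^4$ includes simple differences.

The components of the complement of $\bigcup\mathcal H$ are *cells*. All utility functions in a cell induce the same ranking. Two cells are *adjacent* if exactly one $H\in\mathcal H$ separates them. A point of $H$ is *generic* if it lies on no other member of $\mathcal H$. Two cells in an intersection of open half-spaces of $\mathcal H$ are joined by a chain of adjacent cells within that intersection.

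For any $u\in\mathbb R^A$, the *payoff function* of $s_i$ is $u\cdot g(s_i,\cdot)$. Call $s_i$ *exposed for $u$* if it is a best response to some full-support strategic belief at which all best responses have the same payoff function. The *class* $K_i(C)$ of a cell $C$ is the set of strategies exposed for some $u\in C$. We use five facts.

**(F1)** Every strategic belief has an exposed best response, as one sees by perturbing it. By the minimax theorem, every payoff function therefore lies weakly below that of a mixture of exposed strategies.

**(F2)** For $u$ in a cell, distinct strategies have distinct payoff functions. An exposed strategy is then a unique best response, so it is undominated and stays exposed near $u$. By (N), every strategy belongs to some class.

**(F3)** If $u$ is in the closure of $C$ and $s_i$ is exposed for $u$, then some member of $K_i(C)$ has the same payoff function for $u$. To see this, approach $u$ from within $C$ and take exposed best responses to the belief that exposes $s_i$. In particular, $K_i(C)$ contains a best response for $u$ to every belief.

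**(F4)** If $C,C'$ are adjacent across $H$, there is a *matched pair* $s\in K_i(C)$, $s'\in K_i(C')$: every value of $g(s,\cdot)-g(s',\cdot)$ is a multiple of the normal of $H$. This follows from (F3) at a generic point of the common boundary.

**(F5)** Call a strategy *$x$-blocking* if it is exposed for $-\delta_x$. Every ranking with $x$ last belongs to a cell whose closure contains $-\delta_x$. By (F3), the class of that cell contains a *copy* of each $x$-blocking strategy, meaning a strategy with the same function $g_x$. So when computing $g_x$ we may give an $x$-blocking agent any ranking with $x$ last.

Now fix an equilibrium of order $k$.

**Lemma 1.** *Let $i\ne j$. Suppose $s_i,s_i'$ are each undominated for some utility function in a cell $C_i$, and $s_j,s_j'$ likewise for a cell $C_j$. Then for every $s_{-ij}$,*
$$Q:=g(s_i,s_j,s_{-ij})-g(s_i',s_j,s_{-ij})-g(s_i,s_j',s_{-ij})+g(s_i',s_j',s_{-ij})=0.$$

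*Proof.* Fix $u_i\in C_i$ and $u_j\in C_j$. The sets of beliefs at which the strategies exposed for $u_i$ are optimal tile $\Delta(S_{-i})$. Call two such strategies *neighbors* if their tiles share a facet.

First let $s_i,s_i'$ be neighbors for $u_i$ and $s_j,s_j'$ neighbors for $u_j$. Suppose $Q\neq0$. Then $u_i\cdot Q\ne0$ and $u_j\cdot Q\neq0$. Let $p$ be a full-support belief in the relative interior of agent $i$'s facet. For small $\varepsilon$, the beliefs
$$p\pm\varepsilon\big(\delta_{(s_j,s_{-ij})}-\delta_{(s_j',s_{-ij})}\big)$$
have $s_i$ and $s_i'$, in some order, as their unique best responses.

By (E3), both beliefs can be realized by types with utility function $u_i$. We can make these two types differ only in whether mass $2\varepsilon$ is placed on a type $t_j$ who plays $s_j$ or on a type $t_j'$ who plays $s_j'$. The two types of $i$ are $0$-equivalent, and they are $(\ell+1)$-equivalent if $t_j,t_j'$ are $\ell$-equivalent. The same construction works with $i$ and $j$ exchanged. Alternating the two, we obtain $k$-equivalent types who play differently. This contradicts (E1).

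Summing along chains of neighbors gives $Q=0$ for all strategies exposed for $u_i$ and $u_j$. Fix such $s_j,s_j'$. Then the vector
$$D(s_i)=g(s_i,s_j,s_{-ij})-g(s_i,s_j',s_{-ij})$$
is constant over the strategies exposed for $u_i$. By (F1), an undominated strategy has the payoff function of a mixture of these. It therefore has the same value of $u_i\cdot D$, and hence of $D$, because $u_i$ lies in a cell. By (F2), the common value is locally constant in $u_i$, so it is constant on $C_i$. Repeating this extension for agent $j$ completes the proof. ∎

**Lemma 2.** *For each $j$, let $s_j$ be exposed for a utility function $u_j$ in a cell. Some type space with a common prior has a state of positive probability at which the utility functions are $(u_j)$ and $(s_j)$ is played. Alternatively, given $i$, we can arrange that agent $i$ knows this state and the others play $s_{-i}$.*

*Proof.* Attach to every strategy of every agent a utility function, lying in a cell, for which it is exposed. Attach $u_j$ to $s_j$. Let $p_j$ be a full-support belief with unique best response $s_j$ for $u_j$. Let $\mu_j$ be its image under these attachments, so that $\mu_j(u_{-j})>0$.

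Any type with utility function $u_j$ and first-order belief $\mu_j$ plays $s_j$. Indeed, by Lemma 1 and (E2), her payoff difference between $s_j$ and any other undominated strategy is the same as under $p_j$.

Take a central state with utility profile $u$ and weight 1. For each $j$ and each $u'_{-j}\ne u_{-j}$ in the support of $\mu_j$, add a state with utility profile $(u_j,u_{-j}')$ and weight $\mu_j(u_{-j}')/\mu_j(u_{-j})$. Agent $j$ cannot distinguish these states from the central one, and otherwise knows the state. Normalizing the weights gives the prior. For the second assertion, omit agent $i$'s additional states. ∎

## Appendix B. Proof of Theorem 1

**(3) implies (2).** Naming the true top is always weakly better than naming another alternative with the same menu choice. It is sometimes strictly better unless the two strategies are duplicates. So undominated strategies are sincere, and their outcomes are lotteries over tops.

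When all agents are sincere, the only part of agent $i$'s expected payoff that depends on $m^i$ is $\alpha_i\sum_jm^i_j\,E[u_i(a_j)]$. This is determined by her first-order belief. By (F1), some maximizer is undominated.

**(2) implies (1).** Let each type play the strategy that strategic simplicity provides for her utility function and first-order belief. Then (E1) and (E2) hold with $k=1$.

For (E3), let $s_i$ be the unique best response to $p$ for $u$. Attach to each opposing strategy a utility function for which it is undominated. The image of $p$ is a first-order belief under which $p$ can arise, so a type with $u$ and this first-order belief must play $s_i$. Efficiency is immediate.

**(1) implies (3).** From now on a strategy is always considered together with a cell whose class contains it. Its top, second and bottom are those of the cell. By Lemma 2, profiles of such strategies give probability zero to alternatives that are Pareto dominated under the rankings of their cells. We use this without further mention.

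Call a function from tuples of cells to $\mathbb R^A$ *regular* if it changes by a multiple of the normal of $H$ whenever one agent moves to an adjacent cell across $H$. We call this change a *jump*.

**Claim B.1.** *For a regular function, the jump between given cells $C,C'$, adjacent across $H$, depends on the other agents' cells only through their sides of $H$.*

*Proof.* If another agent crosses $H'\ne H$, the jump changes by a multiple of both normals, and hence not at all. ∎

So a jump can be computed with every agent in $C$ or $C'$. We call this *gathering*.

For $s,s'\in K_i(C)$, Lemma 1 shows that $G=g(s,\cdot)-g(s',\cdot)$ is a function of the opponents' cells. It is regular by (F4). Its entries sum to zero and vanish at dominated alternatives. In particular, $G=0$ when all agents have the same top. Let $a$ and $b$ be the top and second of $C$.

**Claim B.2.** *Jumps of $G$ across $H\ne H_{ab}$ do not depend on the other opponents' cells. Moreover, $G$ does not change when an opponent moves between cells with top $a$.*

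*Proof.* Fix the sides of all but two opponents, and let $Q$ be the mixed difference when these two cross $H$. Apply Claim B.1 to each of the two. It shows that $Q$ does not depend on where they cross, and that $Q$ can be computed by gathering around any generic $u\in H$.

Suppose $Q\ne0$. Then $Q_x\ne0$ for some $x\ne a$. If $u(a)>u(x)$, then $x$ is dominated at all the gathered profiles, which is impossible. The same applies to $-u$. So $u(a)=u(x)$ and $H=H_{ax}$. Hence $x\ne b$, and agent $i$ prefers $b$ to $x$. The same argument now gives $H=H_{bx}$, a contradiction.

For the second assertion, compute each jump with the other opponents in $C$. There $G=0$ on both sides. ∎

We next attach two kinds of vectors to agent $i$'s strategies. Both are indexed by the nonempty sets $D\subseteq I\setminus\{i\}$.

Suppose the members of $D$ have top $b$ and the other opponents have top $a$. By Claim B.2 we may put the latter in $C$. Then $b$ dominates every alternative other than $a$, so $G$ is a multiple of $\delta_b-\delta_a$. It therefore has no jumps as members of $D$ move among cells with top $b$. Hence, for $s\in K_i(C)$, the number
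$$r(s)(D)=g_b(s,s_{-i})-\min_{s'\in K_i(C)}g_b(s',s_{-i})$$
is the same at all such profiles. At these profiles, changing $s$ within its class changes $g$ by the change in $r(s)(D)$ times $\delta_b-\delta_a$.

**Claim B.3.** *For two $x$-blocking strategies of agent $i$, the difference in $g_x$ depends only on the set of opponents whose top is $x$.*

*Proof.* For any ranking with $x$ last, this difference is the $x$-entry of the function $G$ formed from the copies with that ranking. The cells with top $x$ are connected by adjacency, and so are the remaining cells. Consider a jump within one of these two families, and gather.

If neither cell has top $x$, the top of one of them is above $x$ in both. Then $x$ is dominated and the $x$-entry is zero.

If both have top $x$, let $y$ be the second of one of them, and use copies with top $y$. If $y$ is second in both cells, $G$ is a multiple of $\delta_x-\delta_y$ on both sides. Since $H\ne H_{xy}$, the jump vanishes. Otherwise $H=H_{yy'}$ with $y'\neq x$, and the jump has zero $x$-entry. ∎

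For an $x$-blocking strategy $\hat s$ we can therefore define
$$c(\hat s)(D)=g_x(\hat s,s_{-i})-\min_{s'\in S_i}g_x(s',s_{-i}),$$
where exactly the members of $D$ have top $x$. The minimum is attained by an $x$-blocking strategy. Let $P_i^x$ be the set of vectors that lie weakly above a convex combination of these vectors $c(\hat s)$.

**Claim B.4.** *For each $x$ and each nonempty $N\ne I$ there is a number $v_x(N)$ with the following property. If the members of $N$ have top $x$ and the others play $x$-blocking strategies, then*
$$g_x=v_x(N)-\sum_{i\in N}r(s_i)(I\setminus N)+\sum_{d\notin N}c(\hat s_d)(N).$$

*Proof.* Fix the cells of the members of $N$. Changing $\hat s_d$ has the stated effect by Claim B.3. So does changing $s_i$ within its class, as we see by giving the outsiders copies whose top is $i$'s second. The formula thus holds with a constant $v$ that might depend on the cells.

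Let $j\in N$ move from $C$ to an adjacent cell $C'$ across $H$, where both have top $x$. Take a matched pair $s,s'$. The change in $v$ is
$$g_x(s',\cdot)-g_x(s,\cdot)+r(s')(I\setminus N)-r(s)(I\setminus N).$$
This is unaffected if another member of $N$ changes strategy within her class, by the second assertion of Claim B.2 applied to that member. It is also unaffected if she switches within a matched pair across $H'\ne H$, because the mixed difference is a multiple of both normals. We may therefore assume that every member of $N$ is in $C$ or $C'$.

Let $u$ be a generic point of the common boundary, and let $y$ be the second of $C$. Give the outsiders copies with top $y$. Only $x$, $y$ and the second $y'$ of $C'$ can now be chosen, and $u(x)>u(y)=u(y')$. So the payoff for $u$ is a strictly increasing function of $g_x$. By (F3), both classes contain a best response for $u$. Hence the maximum of $g_x$ is the same over both classes, and $v$ does not change. ∎

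By (F1), for any strategy $s$ of agent $i$ some mixture of $x$-blocking strategies yields weakly lower $g_x$ against everything. Choose one, and let $c_x(s)\in P_i^x$ be the corresponding average of the vectors $c(\hat s)$. Replacing outsiders by these mixtures one at a time gives
$$g_x(s)\ \ge\ v_x(N)-\sum_{i\in N}r(s_i)(I\setminus N)+\sum_{d\notin N}c_x(s_d)(N)\tag{1}$$
whenever the members of $N$ have top $x$.

**Claim B.5.** *If $x\ne y$, then $v_x(N)+v_y(I\setminus N)=1$. Consequently $v_x(N)=v(N)$ does not depend on $x$.*

*Proof.* Give the members of $N$ top $x$ and second $y$. Give the others top $y$ and second $x$. Choose a profile $s$ in these classes at which each agent's entry of $r$ for the opposing coalition is zero. By (1), $g_x(s)\ge v_x(N)$.

For the reverse inequality, start from $s_N$ and from $x$-blocking copies with top $y$ and $c(\hat s_d)(N)=0$. There $g_x=v_x(N)$. Replace the copies by the strategies $s_d$, one at a time. Only $x$ and $y$ can be chosen throughout. Agent $d$'s class contains a best response for her, and $s_d$ minimizes $g_x$ within that class. So $g_x$ never rises, and $g_x(s)=v_x(N)$.

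Symmetrically, $g_y(s)=v_y(I\setminus N)$. The two probabilities sum to one. The last assertion follows because $|A|\ge3$. ∎

**Claim B.6.** *If $s\in K_i(C)$ has top $a$ and $x\ne a$, then $c_x(s)\le r(s)$. The sets $P_i^x$ are all equal to one polyhedron $P_i$. For every cell $C$, $P_i$ is also the set $P_i(C)$ of vectors lying weakly above a convex combination of $\{r(s):s\in K_i(C)\}$.*

*Proof.* Fix $D$. Give its members top $x$ and the other opponents top $a$. Let each opponent play a strategy whose entry of $r$ for the opposing coalition is zero. Adding (1) for $x$ and for $a$ gives
$$1\ge1+c_x(s)(D)-r(s)(D).$$
This proves the first assertion, and shows that $P_i(C)\subseteq P_i^x$.

Let $b$ be the second of $C$. For each $D$, fix an opposing profile $s^D$ in which the members of $D$ have top $b$ and second $a$, and the rest have top $a$. Against $s^D$, every strategy with top $a$ yields only $a$ or $b$. This includes copies with top $a$ of $b$-blocking strategies $\hat s$.

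For any probability weights $\theta(D)$, the class $K_i(C)$ contains a best response $s$, for a utility function in $C$, to the belief $\sum_D\theta(D)\delta_{s^D}$. Hence
$$\sum_D\theta(D)g_b(s,s^D)\le\sum_D\theta(D)g_b(\hat s,s^D)\quad\text{for all }\hat s.$$
Degenerate weights show that the minima in the definitions of $r$ and $c$ coincide at $s^D$. So $\theta\cdot r(s)\le\theta\cdot c(\hat s)$. By separation, $P_i^b\subseteq P_i(C)$.

We have shown $P_i^b\subseteq P_i(C)\subseteq P_i^x$. Given any $b$ and $x$, we can choose $C$ with second $b$ and with top different from $x$. All these sets are therefore equal. ∎

Every point of $P_i$ lies weakly above a convex combination of vertices, and no other point of $P_i$ lies weakly below a vertex. Each vertex equals $r(s)$ for some $s$ in each class. Call $s$ *tight* if $r(s)$ is a vertex. In that case $c_x(s)=r(s)$ for every $x$ other than its top, whichever mixture was chosen.

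Suppose all agents play tight strategies, with vertices $\rho_i$. Define
$$\omega(N)=v(N)-\sum_{i\in N}\rho_i(I\setminus N)+\sum_{i\notin N}\rho_i(N).$$
Then $\omega(N)+\omega(I\setminus N)=1$. If the members of $N$ have top $x$ and the others have top $y\neq x$, inequality (1) therefore forces
$$g=\omega(N)\,\delta_x+\omega(I\setminus N)\,\delta_y.\tag{2}$$

**Claim B.7.** *Every strategy is tight, and each class contains exactly one strategy for each vertex.*

*Proof.* Let $s\in K_i(C)$ have top $a$, second $b$ and bottom $z$. Choose a mixture $s^\circ$ of tight strategies in $K_i(C)$ whose average vertex is at most $c_z(s)$. Put $G=g(s,\cdot)-g(s^\circ,\cdot)$. By linearity, Claim B.2 applies to $G$. We show that $G_y\ge0$ for all $y\ne a$.

Suppose first that all tops are in $\{a,z\}$. Evaluate $G$ at tight opposing strategies. By (2), $s^\circ$ yields only $a$ and $z$, so $G_y\geq0$ for $y\notin\{a,z\}$. Comparing (1) with (2) gives $G_z\ge0$.

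Now take arbitrary cells. Jumps across $H_{ab}$ have zero $z$-entry. By Claim B.2, $G_z$ is thus the sum, over opponents $j$, of its values when all opponents but $j$ are in $C$. Such a value is nonnegative if $j$ has top $z$. Otherwise it is zero, since $j$'s top dominates $z$. So $G_z\ge0$.

Next let opponent $j$ have top $x\ne z$. Choose a point of her cell from which raising $u(z)$ crosses hyperplanes one at a time, and raise $u(z)$ until it just exceeds $u(x)$. Each normal crossed has nonzero $z$-entry. So none of these hyperplanes is $H_{ab}$, and we may compute each jump with the other opponents in $C$.

Before the last crossing $z$ is dominated. Hence $G_z=0$, and the jumps vanish. After the last crossing $G_z\geq0$, so the last jump is a nonnegative multiple of $\delta_z-\delta_x$. Thus no entry $G_y$ with $y\neq z$ increases. Doing this for every opponent leads to a profile at which all opponents have top $z$, and there $G_y\ge0$. So $G_y\ge0$ held originally for every $y\notin\{a,z\}$.

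The entries of $G$ sum to zero, so $u\cdot G\le0$ for every $u\in C$. But $s$ is a unique best response for some such $u$. Hence $s^\circ=s$, and $s$ is tight. If $s'\in K_i(C)$ has the same vertex, we could have taken $s^\circ=s'$, so $s'=s$. ∎

Write $s_i(C,\rho)$ for the strategy in $K_i(C)$ with vertex $\rho$, and $\tau_j$ for agent $j$'s top.

**Claim B.8.** *For all vertices $\rho,\rho'$ of $P_i$,*
$$g(s_i(C,\rho),\cdot)-g(s_i(C,\rho'),\cdot)=\sum_{j\ne i}\big(\rho(\{j\})-\rho'(\{j\})\big)(\delta_{\tau_j}-\delta_{\tau_i}).$$

*Proof.* Let $a,b,z$ be as before, and let $\Gamma$ be the left side minus the right side. By (2), $\Gamma=0$ when all opponents but at most one are in $C$. By Claim B.2, $\Gamma$ therefore has no jumps except across $H_{ab}$, and it depends only on the opponents' sides of $H_{ab}$. Every pattern of sides occurs with all opponents having top $z$. By (2), $\Gamma$ is the same at all those profiles. So $\Gamma$ is constant, and hence zero. ∎

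**Claim B.9.** *For fixed vertices $\rho_1,\dots,\rho_n$, the function $F(C_1,\dots,C_n)=g\big((s_i(C_i,\rho_i))_i\big)$ is regular.*

*Proof.* Let $C,C'$ be adjacent across $H$, and let $s_i(C,\rho)$, $s_i(C',\rho')$ be a matched pair. We first show that $\rho=\rho'$.

If the tops $a,a'$ of the two cells differ, then $H=H_{aa'}$. For a third alternative $x$, the two strategies have the same function $g_x$. One blocking mixture serves for both, so $\rho=\rho'$.

If both tops are $a$, let the members of $D$ have top $x\ne a$ and the other opponents top $a$. By (2), the two outcomes differ by $(\rho(D)-\rho'(D))(\delta_x-\delta_a)$. Since $H\ne H_{ax}$, again $\rho=\rho'$.

So the two strategies for one vertex are matched. By Claim B.8, the two strategies for any other vertex are matched as well. ∎

*Completing the proof.* When all agents have top $x$, $F=\delta_x$. Gathering shows that $F$ has no jumps between cells with the same top, so $F$ depends only on tops.

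Consider agent $j$'s jump from top $x$ to top $y$. It depends on another agent's cell only through that agent's top. By Claim B.1, it also depends on that cell only through its side of $H_{xy}$. Every top outside $\{x,y\}$ occurs on both sides, so the jump does not depend on the other agents at all. By (2), it equals $\omega(\{j\})(\delta_y-\delta_x)$.

Moving all agents from top $x$ to top $y$ shows that $\sum_j\omega(\{j\})=1$. Hence
$$F=\sum_j\omega(\{j\})\,\delta_{\tau_j}.$$

Each $\omega(\{j\})$ is nonnegative and is a sum of terms that depend on one $\rho_i$ each. Subtract from each term its minimum, and add the remaining nonnegative constant to agent 1's term. This gives $\omega(\{j\})=\sum_i\lambda^i_j(\rho_i)$ with all $\lambda^i_j\ge0$.

The weights always sum to one, so $\alpha_i=\sum_j\lambda^i_j(\rho_i)$ does not depend on $\rho_i$. Let $M_i$ consist of the vectors $\lambda^i(\rho_i)/\alpha_i$, or be any singleton if $\alpha_i=0$. Every strategy is of the form $s_i(C,\rho)$, so the mechanism is the random kingmaker mechanism with these parameters. ∎

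## Appendix C. Proof of Theorem 2

We keep the convention that strategies come with cells, but we no longer assume efficiency. Write $w(N)=\sum_{j\in N}w_j$. Apply the second assertion of Lemma 2 and take limits. For all opposing strategies, and every $u$ in the closure of agent $i$'s cell, we obtain
$$\max_{s_i}u\cdot g(s_i,s_{-i})\ge\sum_jw_j\,u(\tau_j).\tag{3}$$

Fix a nonempty set $N$, possibly $I$, and cells with top $x$ for its members. For $s_N$ in their classes, let $\gamma(s_N)$ be the minimum of $g_x$ over the outsiders' strategies. By (F1), it is attained by $x$-blocking strategies. By Lemma 1 applied to copies, one blocking profile attains it for all $s_N$, and $\gamma$ is additively separable.

We have $\gamma\le w(N)$. This is trivial if $N=I$. Otherwise it is (3) for an outsider, with $u=-\delta_x$.

Next fix $j\in N$ and the strategies of the other members of $N$. Give the minimizing outsiders copies whose top is $j$'s second, $y$. By (3) and (F3), some strategy in $j$'s class gives her at least $w(N)u(x)+(1-w(N))u(y)$. This requires $g_x\ge w(N)$. Hence
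$$\max_{s_j}\gamma(s_j,s_{N\setminus\{j\}})=w(N)\quad\text{for all }j\in N\text{ and all }s_{N\setminus\{j\}}.$$

If $|N|\ge2$, separability now implies that $\gamma$ is identically $w(N)$. For $N=\{j\}$, choose $s_j^*(C)\in K_j(C)$ with $\gamma=w_j$.

Suppose every agent $j$ plays $s_j^*(C_j)$. Then each alternative has at least its probability under $RD(w)$, so the outcome is exactly that of $RD(w)$.

If agent $i$ switches to another $s\in K_i(C_i)$, these lower bounds still hold for all alternatives other than her top. So she does not gain. By Lemma 1, the effect of her switch is the same whichever strategies the others use from their classes. Thus $s$ is never better than $s_i^*(C_i)$. Since $s$ is a unique best response to some belief, $s=s_i^*(C_i)$. All classes are singletons, and the mechanism is $RD(w)$. ∎

## Appendix D. Proof of Theorem 3

Let $U(u,p)=u\cdot g(p_1,\dots,p_n)$, where $p_j$ ranges over the affine hull of $\Delta(S_j)$. This polynomial is affine in each $p_j$. For a pair $e=(s,s')$ of distinct strategies of one agent, let $\partial_e$ be the derivative in direction $\delta_s-\delta_{s'}$.

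Let $\Phi_i$ be the set of irreducible factors, up to scalars, of agent $i$'s payoff differences $\partial_eU$. Put
$$X_i=\mathbb R^A\times\prod_{j\ne i}\operatorname{int}\Delta(S_j).$$
Off the zero sets of $\Phi_i$, the best response is unique and locally constant. For $\xi$ in the closure of $X_i$, let $B_i(\xi)$ be the set of strategies that are best responses off these zero sets at points arbitrarily near $\xi$.

We use three standard facts from real algebraic geometry [3]:

- The common zeros of coprime polynomials, and the singular zeros of an irreducible polynomial, have codimension at least two.
- Removing a closed semialgebraic set of codimension at least two does not disconnect an open convex set.
- A semialgebraic set of codimension at least $r$ has codimension at least $r$ in almost every fiber of a linear surjection.

Let $Z_i\subset X_i$ be the set where two members of $\Phi_i$ vanish, or one vanishes together with its gradient. It has codimension at least two. At $\xi\in X_i\setminus Z_i$, the set $B_i(\xi)$ has at most two elements. If it has two, they form a pair $e$, and exactly one $\phi\in\Phi_i$ vanishes at $\xi$. We then call $W=(i,e,\phi)$ a *switch*.

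Note that $\phi$ divides $\partial_eU$. By (N) and the connectedness of $X_i\setminus Z_i$, the pairs in agent $i$'s switches connect $S_i$. Write $W\to W'$ if $\partial_{e'}\phi\ne0$.

**Claim D.1.** *If there is an equilibrium of finite order, the relation $\to$ has no cycle.*

*Proof.* Let $W\to W'$, where $W'$ belongs to agent $j$. Neither $\partial_{e'}\phi$ nor any $u(x)-u(y)$ is divisible by $\phi$. So near the point defining $W$ there is a zero of $\phi$ at which none of these polynomials vanishes. Perturbing $p_j$ there in the two directions along $e'$ makes each strategy in $e$ the unique best response in turn.

As in Lemma 1, this yields two $0$-equivalent types, now with product beliefs, who play the two strategies in $e$. They can be made $(\ell+1)$-equivalent if the strategies in $e'$ are played by $\ell$-equivalent types. Going around a cycle repeatedly would contradict (E1). ∎

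**Claim D.2.** *If $\to$ has no cycle, the agents along any chain $W_0\to\dots\to W_\ell$ are distinct.*

*Proof.* Put $U_r=\partial_{e_0}\cdots\partial_{e_r}U$. We show by induction that $U_r\neq0$. This holds for $r=0$.

Suppose $U_r\neq 0$ with $r<\ell$, and write $\partial_{e_r}U=\phi_r\chi$. Since there is no cycle, $\partial_{e_q}\phi_r=0$ for $q<r$. Hence $U_r=\phi_r\chi'$ for a nonzero polynomial $\chi'$.

Let $j$ be the agent of $W_{r+1}$. Since $\phi_r$ involves $p_j$ and $U_r$ is affine in $p_j$, the factor $\chi'$ does not involve $p_j$. So $U_{r+1}=(\partial_{e_{r+1}}\phi_r)\chi'\ne0$.

Finally, $U$ is affine in each $p_j$, so $U_\ell\ne0$ is possible only if the agents are distinct. ∎

The *height* of a switch is the number of arrows in a longest chain starting from it. It is at most $n-1$. Let $\sim_\ell$ be the equivalence relation on each $S_i$ generated by the pairs in switches of height greater than $\ell$. Then $\sim_{-1}$ has a single block, and $\sim_{n-1}$ is equality.

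For $\ell\ge0$, let $\pi_\ell(u,p_{-i})$ consist of $u$ and the probabilities that each $p_j$ assigns to the blocks of $\sim_{\ell-1}$. The polynomial of a switch of height at most $\ell$ is constant on the fibers of $\pi_\ell$.

**Claim D.3.** *The set of $\sim_\ell$-blocks that meet $B_i(\xi)$ depends only on $\pi_\ell(\xi)$.*

*Proof.* For almost every value $\eta$ of $\pi_\ell$ on $X_i$, the fiber meets $Z_i$ in codimension at least two, and no member of $\Phi_i$ vanishes identically on it. Such a fiber contains no switch of height at most $\ell$. Off $Z_i$, the set $B_i$ therefore lies in a single, locally constant block. By connectedness, this is one block $b(\eta)$ for the whole fiber.

The map $\pi_\ell$ on the closure of $X_i$ is continuous and open onto its image. So the blocks that meet $B_i(\xi)$ are exactly those that equal $b(\eta)$ for such values $\eta$ arbitrarily near $\pi_\ell(\xi)$. ∎

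The partitions $\sim_\ell$ are nested, so we can order $S_i$ to make all their blocks intervals. Let $\beta_i(\xi)$ be the first element of $B_i(\xi)$. It is a best response, and its $\sim_\ell$-block depends only on $\pi_\ell(\xi)$.

On any independent type space, start from any assignment of strategies, and repeatedly let all types respond according to $\beta$. By induction, after at least $\ell+1$ rounds the $\sim_\ell$-block of a type's strategy depends only on her $\ell$-equivalence class. It does not depend on the starting point. After $n$ rounds we have therefore reached a fixed point, independent of the starting point, that satisfies (E1) with $k=n-1$.

For (E3), use (N) to form a type space with one type for each strategy, such that this strategy is the type's unique best response when every other type plays its own. This assignment is a fixed point, so it is the one just constructed.

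*Sharpness.* Fix alternatives $a,b$. Agents $1,\dots,n-1$ in turn either stop or pass. If agent $i$ stops, $a$ is chosen with probability $1/(i+1)$, and $b$ otherwise. If all pass, agent $n$ picks $a$ or $b$. Under independence an agent need only forecast later agents, so backward induction gives an equilibrium of order $n-1$.

In any equilibrium, agent $n-1$ has two $0$-equivalent types who play differently. Both are certain that all earlier agents pass. One is certain that agent $n$ picks $a$, and the other that she picks $b$.

Now let $i<n-1$, and suppose agent $i+1$ has $\ell$-equivalent types who play differently. Let agent $i$ be certain that agent $n$ picks $a$ and that all agents other than $i$, $i+1$ and $n$ pass. Then her own passing yields $a$ with probability $1$ or $1/(i+2)$, depending on which of the two types she faces. Since $1/(i+1)$ lies strictly between these numbers, she has $(\ell+1)$-equivalent types who play differently.

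By induction, agent 1 has $(n-2)$-equivalent types who play differently. ∎
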